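\documentclass[a4paper,UKenglish]{lipics-v2021}

\usepackage{amssymb,mathtools,mathpartir,stmaryrd}

\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\bool}{\mathrm{bool}}
\newcommand{\qubit}{\mathbf{qubit}}
\newcommand{\QC}{\mathrm{QChan}}
\newcommand{\ttt}{\mathrm{tt}}
\newcommand{\fff}{\mathrm{ff}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\unbox}{\mathrm{unbox}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vv}{^{\mathrm{v}}}
\newcommand{\gel}{\mathsf{el}}
\newcommand{\gtest}{\mathsf{test}}
\newcommand{\gval}{\mathsf{val}}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand{\lett}[3]{\mathbf{let}\ \langle #1\rangle=#2\ \mathbf{in}\ #3}
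\newcommand{\vrel}{\mathrel{\lhd}}
\newcommand{\krel}{\mathrel{\rhd}}
\newcommand{\crel}{\mathrel{\blacktriangleleft}}

\title{Full Abstraction and Decidability for a Quantum Circuit
  Description Language with Measurement}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Full Abstraction for a Quantum Language with Measurement}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Denotational semantics}
\keywords{Proto-Quipper, dynamic lifting, full abstraction, finiteness spaces}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
  In this paper, we give a fully abstract semantics to Proto-Quipper-L,
  the circuit-description language with dynamic lifting for which Lee,
  Perrelle, Valiron and Xu proved a soundness theorem. We consider two
  observations of a program: the probabilities of its results, and the
  circuit diagrams it generates. For each we build a concrete
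  categorical semantics out of finiteness spaces. It is sound, adequate
  and independent of typing derivations. Under a restriction on the
  types that $!$ is applied to, two terms have the same denotation
  exactly when they are contextually equivalent. Nothing is added to
  the language; in particular, contexts cannot diverge. We then show
  that both contextual equivalences are decidable, at types of
  arbitrary order.
\end{abstract}

\section{Introduction}

A quantum co-processor holds qubits, which cannot be copied. It can
allocate them, apply gates to them, measure them and free them. In the
QRAM model~\cite{knill}, these instructions are issued by a classical
host. A circuit-description language such as Quipper~\cite{quipper} is
used to program the host: it builds circuits, stores them as data and
passes them to higher-order functions. With \emph{dynamic lifting}, the
outcome of a measurement is returned to the host and may decide how the
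circuit continues.

Lee, Perrelle, Valiron and Xu~\cite{lpvx} formalize this mechanism in
Proto-Quipper-L, where a program generates a tree of instructions
called a \emph{quantum channel}. Their main result is the soundness of
a concrete model: when a configuration reduces, each of its typing
derivations has the same denotation as \emph{some} derivation of the
reduct. They deduce that closed terms of basic type have a well-defined
denotation.

Soundness does not settle when one subroutine can replace another.
Consider the following terms of type
${!}(I\multimap\bool)\multimap\bool$.
\begin{equation}\label{eq:ex}
  \mathrm{once}\ ::=\ \lambda f.\,f\,{*}
  \qquad\qquad
  \mathrm{twice}\ ::=\ \lambda f.\,\ite{f\,{*}}{f\,{*}}{f\,{*}}
\end{equation}
They generate different circuits as soon as $f$ allocates a qubit. Yet
no program of the language tells them apart by the statistics of its
result, since the additional call terminates and its outcome has no
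influence. We would like a semantics that validates \emph{exactly} the
correct replacements, for either kind of observation, and an algorithm
to recognize them.

The semantics of Proto-Quipper originates in the model of Rios and
Selinger~\cite{rs}, extended to recursion in~\cite{lmz}. After
\cite{lpvx}, Fu, Kishida, Ross and Selinger~\cite{fkrs1,fkrs2} gave a
sound model for a version of dynamic lifting with two runtimes, and
Colledan and Dal Lago~\cite{cdl} gave an effect system for branching
circuits. Sakayori, Colledan and Dal Lago~\cite{scdl} obtain an
adequate monadic model for Proto-Quipper calculi, and Rice et
al.~\cite{orch} give a monad for recursive hybrid programs. To our
knowledge, no model of a Proto-Quipper language has been shown to be
fully abstract.

Full abstraction is known for quantum lambda calculi: for the linear
fragment~\cite{sv-fa}, for the game model and the model
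of~\cite{psv} by Clairambault and de Visme~\cite{cdv}, and for Quantum
FPC by Tsukada and Asada~\cite{ta}. These results do not transfer to our
setting. They do not observe circuits, and their contexts may diverge.
A function that diverges with probability $1/2$ separates the terms of
Eq.~\eqref{eq:ex}, so the models of~\cite{psv,cdv,ta} must distinguish
them. For terminating languages, the closest work is Tasson's model of
totality in finiteness spaces~\cite{tasson}, with a definability
theorem for a barycentric lambda calculus at first-order boolean types.

\subparagraph*{Contributions}
We keep the language of~\cite{lpvx} and replace the model by a family
of models, one for each linear interpretation of the instructions. One
interpretation is quantum mechanics. Others are generic, and together
they retain the diagram of a circuit. We prove three results.
\begin{enumerate}
\item At every type, \emph{all} derivations of a judgment have the same
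  denotation, and reduction preserves it (Theorem~\ref{th:sound}).
\item The semantics is fully abstract (Theorem~\ref{th:fa}).
\item Equality of denotations is decidable (Theorem~\ref{th:dec}), and
  hence so is contextual equivalence, both for diagrams and for
  probabilities with a gate set such as Clifford+$T$
  (Corollary~\ref{cor:final}).
\end{enumerate}
Full abstraction and its consequences carry a restriction on the types
in the judgment being compared. For probabilities, we exclude only the
types that mention duplicable qubits, such as ${!}\qubit$. For diagrams,
we also exclude duplicable tuples with a non-duplicable function or
channel as a component.

Several tools are borrowed. Finiteness spaces are due to
Ehrhard~\cite{fin}, and our use of normalization in them follows the
ideas of~\cite{tasson} and of causal categories~\cite{ku}. Values are
read as coalgebra morphisms as in~\cite{et}, with an idempotent $!$ as
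in~\cite{sv-lnl}. Tests with variable probabilistic parameters come from
Ehrhard, Pagani and Tasson~\cite{ept}. The new steps are the construction
of a separating family of tests that never abort, and the reduction of
this infinite family to a single symbolic test with a computable bound
on its size.

\section{Syntax, Types and Operational Semantics}

In this section, we recall Proto-Quipper-L from~\cite{lpvx} and define
the two contextual equivalences.

\subsection{Quantum Channels}

We fix a countable set of gates $U$. Quantum channels are given by
\[
  Q\ ::=\ \epsilon(W)\mid U(\vec w)\,Q\mid \mathrm{init}\ b\ w\ Q
  \mid \mathrm{meas}\ w\ Q_1\,Q_2\mid \mathrm{free}\ w\ Q ,
\]
where $b$ is a boolean, $W$ a set of wires and $\vec w$ a list of
distinct wires. A measurement keeps its wire alive and continues with
$Q_1$ on outcome $\ttt$ and with $Q_2$ on outcome $\fff$. A channel is
\emph{valid}, for a given set of input wires, if init creates a wire
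that is not alive, the other instructions act on live wires, and each
leaf $\ell$ lists the set $W_\ell$ of wires alive there. Wires created
by init are bound and are renamed when needed.

\subsection{Terms and Type System}

Wires are variables. Terms, values, patterns, branching terms, types and
pattern types are as follows.
\begin{align*}
  M,N\ ::=\ & x\mid *\mid\ttt\mid\fff\mid\bx_P\mid\unbox\mid(p,Q,m)
     \mid\lambda x.M\mid MN\mid\langle M,N\rangle\mid{}\\
  & \lett{x,y}{M}{N}\mid\ite{M}{N_1}{N_2}\\
  V\ ::=\ & x\mid *\mid\ttt\mid\fff\mid\bx_P\mid\unbox\mid\unbox\,V
     \mid(p,Q,v)\mid\lambda x.M\mid\langle V_1,V_2\rangle\\
  p\ ::=\ & x\mid *\mid\langle p_1,p_2\rangle\qquad
  m\ ::=\ M\mid[m_1,m_2]\qquad v\ ::=\ V\mid[v_1,v_2]\\
  A,B\ ::=\ & I\mid\bool\mid\qubit\mid\QC(P,A)\mid A\multimap B
     \mid A\otimes B\mid{!}A\\
  P\ ::=\ & I\mid\qubit\mid P_1\otimes P_2
\end{align*}
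We call $I$, $\bool$ and $\qubit$ the \emph{base types}. The typing
rules are in Table~\ref{tab:types}, where ${!}\Delta$ is a context of
types of the form ${!}A$. The constants $c$ have the following types
$A_c$:
\begin{gather*}
  *:I,\qquad \ttt,\fff:\bool,\qquad
  \bx_P:{!}(P\multimap A)\multimap{!}\QC(P,A),\\
  \unbox:\QC(P,A)\multimap(P\multimap A).
\end{gather*}
A \emph{configuration} is a pair $(Q,m)$. The judgment
${!}\Delta\vdash(Q,m):A$ means that $Q$ is valid, that $m$ has the tree
shape of $Q$, and that ${!}\Delta,W_\ell:\qubit\vdash m_\ell:A$ for each
leaf $\ell$. In the last rule, the pattern $p$ has shape $P$ and lists
the input wires of $Q$ once each.

\begin{table}[t]
\small
\begin{mathpar}
  \inferrule{ }{{!}\Delta,x:A\vdash x:A}\and
  \inferrule{ }{{!}\Delta\vdash c:A_c}\and
  \inferrule{\Gamma\vdash M:{!}A}{\Gamma\vdash M:A}\,(\mathrm d)\and
  \inferrule{{!}\Delta\vdash V:A}{{!}\Delta\vdash V:{!}A}\,(\mathrm p)\and
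  \inferrule{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\multimap B}\and
  \inferrule{{!}\Delta,\Gamma_1\vdash M:A\multimap B\\
    {!}\Delta,\Gamma_2\vdash N:A}{{!}\Delta,\Gamma_1,\Gamma_2\vdash MN:B}\and
  \inferrule{{!}\Delta,\Gamma_1\vdash M:A\\ {!}\Delta,\Gamma_2\vdash N:B}
    {{!}\Delta,\Gamma_1,\Gamma_2\vdash\langle M,N\rangle:A\otimes B}\and
  \inferrule{{!}\Delta,\Gamma_1\vdash M:A_1\otimes A_2\\
    {!}\Delta,\Gamma_2,x:A_1,y:A_2\vdash N:B}
    {{!}\Delta,\Gamma_1,\Gamma_2\vdash\lett{x,y}{M}{N}:B}\and
  \inferrule{{!}\Delta,\Gamma_1\vdash M:\bool\\
    {!}\Delta,\Gamma_2\vdash N_i:A\ \ (i=1,2)}
    {{!}\Delta,\Gamma_1,\Gamma_2\vdash\ite{M}{N_1}{N_2}:A}\and
  \inferrule{{!}\Delta\vdash(Q,m):A}{{!}\Delta\vdash(p,Q,m):{!}\QC(P,A)}
\end{mathpar}
\caption{Typing rules of Proto-Quipper-L}
\label{tab:types}
\end{table}

\begin{definition}[Proper types]
  The \emph{factors} of $C_1\otimes C_2$ are those of $C_1$ and those of
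  $C_2$; any other type is its own only factor. A type is \emph{proper}
  if it has no subformula ${!}C$ such that $\qubit$ is a factor of $C$.
  It is \emph{strictly proper} if, moreover, in each subformula
  ${!}(C_1\otimes C_2)$ every factor of $C_1\otimes C_2$ is $I$, $\bool$
  or of the form ${!}C$. A judgment is (strictly) proper if all its
  types are.
\end{definition}

For instance, every type in which $!$ is applied only to function types
and channel types is strictly proper.

\subsection{Operational Semantics}

Writing $\epsilon$ for the empty channel on the live wires, the basic
reductions are
\begin{align*}
  (\epsilon,(\lambda x.M)V)&\to(\epsilon,M[V/x])\\
  (\epsilon,\lett{x,y}{\langle V_1,V_2\rangle}{M})&\to(\epsilon,M[V_1/x,V_2/y])\\
  (\epsilon,\ite{b}{M_{\ttt}}{M_{\fff}})&\to(\epsilon,M_b)\\
  (\epsilon,\bx_P\,V)&\to(\epsilon,(p,\epsilon,Vp))\\
  (\epsilon,\unbox\,(p,Q,v)\,V)&\to(\sigma Q,\sigma v).
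\end{align*}
In the fourth rule $p$ is a fresh pattern of shape $P$. In the fifth,
$V$ has the shape of $p$ and $\sigma$ renames $p$ to $V$. Reduction also
takes place inside a channel constant, below a gate, init or free
instruction, and in the branches of a measurement. Finally, let $F$ be
one of the frames
\[
  [-]N,\quad V[-],\quad\langle[-],N\rangle,\quad\langle V,[-]\rangle,\quad
  \lett{x,y}{[-]}{N},\quad\ite{[-]}{N_1}{N_2}.
\]
If $(\epsilon,M)\to(Q,m)$ and no wire of $F$ occurs in $Q$, then
$(\epsilon,F[M])\to(Q',F[m])$. Here $Q'$ is $Q$ with the wires of $F$
added as idle wires, and $F[m]$ applies $F$ to each leaf.

\begin{lemma}[Type safety~\cite{lpvx}]\label{lem:safe}
  If ${}\vdash(Q,m):A$, then every reduct has type $A$, every reduction
  sequence is finite, and an irreducible reduct has the form $(Q',v)$.
\end{lemma}

A \emph{program} is a closed term $M$ of type $\bool$. The configuration
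$(\epsilon(\emptyset),M)$ thus reduces to some $(Q,v)$. By inspection of
the typing rules, each $v_\ell$ is $\ttt$ or $\fff$ and each $W_\ell$ is
empty.

\subsection{Observations}

\begin{definition}[Machine]
  A \emph{machine} is a finite non-empty set $D$ with real matrices
  $\mathsf U:\R^{D^n}\to\R^{D^n}$ for each $n$-ary gate $U$,
  $\mathsf i_b:\R\to\R^D$ for init, $\mathsf m_b:\R^D\to\R^D$ for the two
  outcomes of meas, and $\mathsf f:\R^D\to\R$ for free. It is
  \emph{causal} if $\mathsf U$, $\mathsf i_b$, $\mathsf f$ and
  $\mathsf m_{\ttt}+\mathsf m_{\fff}$ preserve the sum of the coordinates.
\end{definition}

Composing the matrices along the path to a leaf $\ell$ of $Q$ gives a
linear map $Q_\ell$. If a program $M$ reduces to $(Q,v)$, its
\emph{weight} is the pair
$\wt(M)=(\sum_{v_\ell=\ttt}Q_\ell,\sum_{v_\ell=\fff}Q_\ell)\in\R^2$.

The \emph{quantum machine} $\mathfrak q$ takes for $D$ the projectors
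onto $|0\rangle$, $|1\rangle$, $(|0\rangle+|1\rangle)/\sqrt2$ and
$(|0\rangle+i|1\rangle)/\sqrt2$. They form a real basis of the Hermitian
$2\times2$ matrices, in which the sum of the coordinates is the trace.
With $\Pi_b$ the projector onto the basis state $b$, its matrices
represent $\rho\mapsto U\rho U^\dagger$, the state $\Pi_b$, the map
$\rho\mapsto\Pi_b\rho\Pi_b$ and the trace. This machine is causal, and
$\wt(M)$ is the probability distribution of the result of $M$.

For $d\geq1$, the \emph{generic machine} $\mathfrak g_d$ has $|D|=d$ and
entries that are algebraically independent over $\mathbb Q$. It is not
causal. To explain its role, draw the path to a leaf of the channel of a
program as a closed \emph{diagram}. This is a graph with one labelled
node per instruction, ordered ports, and an edge from each output port
to the input port that next uses the wire. Measurement nodes are
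labelled with their outcome, and diagrams are taken up to isomorphism.
The \emph{diagrams of $M$} are the two multisets of diagrams obtained
from the leaves $\ttt$ and from the leaves $\fff$. The following fact is
an instance of the argument of~\cite{hhp}.

\begin{lemma}\label{lem:diag}
  Two finite multisets of closed diagrams are equal if and only if the
  sums of their values agree in every $\mathfrak g_d$.
\end{lemma}
\begin{proof}
  The value of a diagram is a polynomial in the entries of the machine,
  with one monomial for each labelling of the edges by $D$. Take $d$ at
  least the number of edges of each diagram. The monomial of an injective
  labelling lists the nodes with the labels on their ports, each label
  occurring once as an output and once as an input. It therefore
  determines the diagram. The polynomials of non-isomorphic diagrams are
  thus linearly independent, and we conclude by algebraic independence.
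\end{proof}

Corollary~\ref{cor:adeq} and Lemma~\ref{lem:diag} imply that the weight
and the diagrams of a program do not depend on the reduction sequence.

\begin{definition}[Contextual equivalence]
  A \emph{context} for $\Gamma\vdash A$ is a term $C$ with one hole such
  that ${}\vdash C:\bool$ is derivable using an axiom
  ${!}\Delta,\Gamma\vdash[-]:A$, the hole not being a value. Let $M$ and
  $N$ have type $A$ in $\Gamma$. For a machine $\mathfrak m$, we write
  $M\approx_{\mathfrak m}N$ if $\wt(C[M])=\wt(C[N])$ for all such $C$. We
  write $M\approx_{\mathrm{diag}}N$ if $C[M]$ and $C[N]$ have the same
  diagrams for all such $C$.
\end{definition}

\section{Categorical semantics}

In this section, we fix a machine and build its model. We set $\kappa=1$
if the machine is causal and $\kappa=0$ otherwise.

\subparagraph*{Our proposal}
The semantics has three ingredients.
(1)~Finiteness spaces provide linear algebra, with a modality $!$, in
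which all sums are finite (Section~\ref{sec:fin}).
(2)~For a causal machine, we drop from each function space the
coordinates that normalization already determines
(Section~\ref{sec:norm}). This is what identifies the terms of
Eq.~\eqref{eq:ex}.
(3)~Each type comes with a family of tests that separates its vectors
and that the language can express (Section~\ref{sec:tests}).
The theorems are derived in Section~\ref{sec:main}. The lemmas on tests
and the decision procedure are proved in the appendix.

\subsection{Finiteness Spaces}\label{sec:fin}

The \emph{dual} of a family of subsets of a set consists of the subsets
that meet each member of the family in a finite set. A \emph{finiteness
space} $X$ is a countable set, its \emph{web}, with a family of
\emph{finitary} subsets that equals its double dual. The dual family
defines $X^\perp$. A \emph{vector} of $X$ is a real-valued function on
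the web with finitary support; the basis vectors are written $e_a$. A
\emph{functional} on $X$ is a vector of $X^\perp$, acting by the finite
sum $\varphi(x)=\sum_a\varphi_ax_a$. A finite web $S$ gives the space
$\R^S$.

The web of $X\otimes Y$ is the product of the webs, and a subset is
finitary if both its projections are. The category $\Fin$ has as
morphisms $X\to Y$ the vectors of $X\multimap Y=(X\otimes Y^\perp)^\perp$,
composed as matrices. The web of ${!}X$ consists of the finite multisets
$\mu$ over the web of $X$, and a set of multisets is finitary if the
union of their supports is. A vector $x$ of $X$ gives the vector
$\delta_x$ of ${!}X$ with $(\delta_x)_\mu=\prod_ax_a^{\mu(a)}$.

Ehrhard~\cite{fin} shows that $\Fin$ is $*$-autonomous with finite
biproducts, and that ${!}$ makes it a model of linear logic in which
dereliction, weakening and contraction send $\delta_x$ to $x$, $1$ and
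$\delta_x\otimes\delta_x$. We use the following standard
consequences~\cite{mellies}. The ${!}$-coalgebras include $\R$ and
${!}X$ and are closed under $\otimes$ and $\oplus$. Each is a
commutative comonoid, whose operations we again call contraction and
weakening. A morphism $f:\Theta\to X$ out of a coalgebra lifts to a
coalgebra morphism $f^\dagger:\Theta\to{!}X$. We call \emph{points} the
coalgebra morphisms $\theta:\R\to\Theta$. They include the $e_s$ in
$\R^S$, the $\delta_x$, and tensors of points. Contraction and weakening
send a point $\theta$ to $\theta\otimes\theta$ and $1$, and
$f^\dagger(\theta)=\delta_{f(\theta)}$.

\subsection{Normalization}\label{sec:norm}

We define a symmetric monoidal closed category $\CC$. If $\kappa=0$, it
is $\Fin$. In this case every vector is called \emph{normalized}, and
the notations $X^\circ$, $X^+$, $x^\circ$, $\hat g$ below stand for $X$,
$X$, $x$, $g$.

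If $\kappa=1$, an object is a finiteness space $X$ with a finitely
supported functional $\tau$ and an element $\bullet$ of the web such
that $\tau(e_\bullet)=1$. Morphisms are those of $\Fin$ that preserve
$\tau$, and a vector $x$ is \emph{normalized} if $\tau(x)=1$. We write
$X^\circ$ for $X$ with $\bullet$ removed and $x^\circ$ for the
restriction of $x$. Then
\begin{equation}\label{eq:split}
  x\mapsto(\tau(x),x^\circ)\quad\text{is an isomorphism}\quad
  X\to\R\oplus X^\circ\quad\text{in }\Fin .
\end{equation}
We use four kinds of objects.
\begin{itemize}
\item In $\R^S$, $\tau$ is the sum of the coordinates and $\bullet$ is a
  chosen element of $S$.
\item In $X\otimes Y$, we take $\tau\otimes\tau$ and $(\bullet,\bullet)$.
\item For a finiteness space $G$, we let $G^+=\R\oplus G$, with
  $\bullet$ the new element and $\tau$ its coordinate. The normalized
  vectors are the $\hat g=(1,g)$.
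\item In ${!}G$, $\bullet$ is the empty multiset and $\tau$ is its
  coordinate, that is, weakening.
\end{itemize}

For both values of $\kappa$, the internal hom from $X$ to $Y$ is $G^+$
with $G=X\multimap Y^\circ$. Indeed, by \eqref{eq:split},
\[
  \CC(Z\otimes X,Y)\cong\Fin(Z\otimes X,Y^\circ)\cong\Fin(Z,G)
  \cong\CC(Z,G^+).
\]
We write $\ev$ for evaluation. On normalized arguments,
$\ev(\hat g\otimes x)$ is the normalized vector $y$ with $y^\circ=g(x)$.
\emph{Dereliction} $d:{!}G\to G^+$ sends $\delta_g$ to $\hat g$. For a
coalgebra $\Theta$ and $f:\Theta\to G^+$, the \emph{promotion} of $f$ is
$((-)^\circ\circ f)^\dagger:\Theta\to{!}G$.

\subsection{Interpreting Typed Terms and Configurations}

A type is \emph{reduced} by rewriting its subformulas with
\[
  \QC(P,A)\mapsto P\multimap A,\qquad {!}{!}A\mapsto{!}A,\qquad
  {!}(A\otimes B)\mapsto{!}A\otimes{!}B,\qquad {!}S\mapsto S
\]
for $S$ a base type. In a reduced type, $!$ is applied only to function
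types. Whatever we define for reduced types extends to all types through
this rewriting. With $G=\den A\multimap\den B^\circ$, we set
\begin{gather*}
  \den I=\R,\qquad\den\bool=\R^{\{\ttt,\fff\}},\qquad\den\qubit=\R^D,\\
  \den{A\otimes B}=\den A\otimes\den B,\qquad
  \den{A\multimap B}=G^+,\qquad\den{{!}(A\multimap B)}={!}G .
\end{gather*}
Each $\den{{!}A}$ is a coalgebra. When $\kappa=1$ its weakening is
$\tau$, so that contraction, weakening and promotions belong to $\CC$.
The map $d_A:\den{{!}A}\to\den A$ is $d$ for function and channel types,
$d_{A_1}\otimes d_{A_2}$ for $A_1\otimes A_2$, and the identity
otherwise.

A derivation $\pi$ of $\Gamma\vdash M:A$ denotes a morphism
$\den\pi:\den\Gamma\to\den A$ of $\CC$, where $\den\Gamma$ is the tensor
of the types of $\Gamma$. If $M$ is a value and $\Gamma={!}\Delta$, it
also denotes $\den\pi^!:\den\Gamma\to\den{{!}A}$. The two are defined by
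simultaneous induction.
\begin{itemize}
\item The context ${!}\Delta$ is contracted when shared and weakened at
  axioms. A variable is the identity; $*$, $\ttt$ and $\fff$ are basis
  vectors; $\bx_P$ and $\unbox$ are curried identities. Abstraction,
  application, pairs and let use the monoidal closed structure. The
  conditional uses $\den\bool\otimes X\cong X\oplus X$.
\item With premise $\pi'$, rule (d) denotes $d_A\circ\den{\pi'}$ and
  rule (p) denotes $\den{\pi'}^!$.
\item A configuration with leaf derivations $\pi_\ell$ denotes
  $\sum_\ell\den{\pi_\ell}\circ(\mathrm{id}\otimes Q_\ell)$. For a causal
  machine this preserves $\tau$, by induction on $Q$. A channel constant
  denotes the promotion of the currying of this map.
\item We set $\den\pi^!=\den{\pi'}^!$ for (d) and (p). For a pair, we
  tensor the two maps $\den{-}^!$ after contraction. For a variable, $*$,
  a boolean or a channel constant, $\den{{!}A}=\den A$ and we set
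  $\den\pi^!=\den\pi$. In the remaining cases ($\lambda$, $\bx_P$,
  $\unbox$, $\unbox\,V$), $A$ is a function type and $\den\pi^!$ is the
  promotion of $\den\pi$.
\end{itemize}
By induction, adding unused variables of ${!}$-type to a derivation
composes its denotations with weakening.

\begin{example}
  The points of $\den{{!}(I\multimap\bool)}$ correspond to the normalized
  pairs $(r,s)$. The terms of Eq.~\eqref{eq:ex} send such a point to
  $(r,s)$ and to $(r+s)\cdot(r,s)$. They are equal in the model of
  $\mathfrak q$, where $r+s=1$, and different in that of $\mathfrak g_d$.
\end{example}

\subsection{Elements and Tests}\label{sec:tests}

\begin{definition}\label{def:tests}
  The set $\EE_A$ of \emph{elements}, which are normalized vectors of
  $\den A$, and the set $\TT_A$ of \emph{tests}, which are functionals on
  $\den A$, are defined on reduced types as follows.
  \begin{itemize}
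  \item At base types, they are all the normalized vectors and all the
    functionals.
  \item $\EE_{A\otimes B}=\{x\otimes y\mid x\in\EE_A,\,y\in\EE_B\}$ and
    $\TT_{A\otimes B}=\{\varphi\otimes\psi\mid\varphi\in\TT_A,\,\psi\in\TT_B\}$.
  \item Let $W$ be the span of the maps $x\mapsto\varphi(x)\,y^\circ$ for
    $\varphi\in\TT_A$ and $y\in\EE_B$. Then
    $\EE_{A\multimap B}=\{\hat g\mid g\in W\}$. The set
    $\TT_{A\multimap B}$ is the span of the maps
    $f\mapsto\psi(\ev(f\otimes x))$ for $x\in\EE_A$ and $\psi\in\TT_B$.
  \item $\EE_{{!}(A\multimap B)}=\{\delta_g\mid g\in W\}$. The tests at
    this type are the functionals $h(\varphi\circ d)$, for
    $\varphi\in\TT_{A\multimap B}$ and $h$ a real polynomial, products
    being formed with contraction. Such a test sends $\delta_g$ to
    $h(\varphi(\hat g))$.
  \end{itemize}
\end{definition}

\begin{lemma}[Separation]\label{lem:sep}
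  A vector of $\den A$ on which all tests vanish is zero. A functional on
  $\den A$ that vanishes on all elements is zero.
\end{lemma}

Tests can be evaluated without reference to typing derivations, through
a continuation-passing translation $M\mapsto M^*$ of untyped terms
defined in Appendix~\ref{app:cps}.

\begin{lemma}[Translation]\label{lem:cps}
  \begin{enumerate}
  \item If $(Q,m)$ is well typed and $(Q,m)\to(Q',m')$, then
    $(p,Q,m)^*=_\beta(p,Q',m')^*$ for any pattern $p$ of the input wires.
  \item If $\pi$ derives ${}\vdash M:A$, $\pi'$ derives ${}\vdash M':A$
    and $M^*=_\beta M'^*$, then $\varphi(\den\pi)=\varphi(\den{\pi'})$ for
    all $\varphi\in\TT_A$.
  \end{enumerate}
\end{lemma}

To express tests in the language, the instructions must be rich enough.
We write $\ttt^\sharp$ for the coordinate of $\den\bool$ at $\ttt$.

\begin{definition}
  A machine is \emph{complete} if:
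  (i)~the denotations of closed terms of type $\qubit$ span $\R^D$;
  (ii)~the functionals $\ttt^\sharp\circ\den T$ with
  $x:\qubit\vdash T:\bool$ span the dual of $\R^D$;
  (iii)~a polynomial that vanishes on the denotations of all programs
  vanishes on all normalized pairs.
\end{definition}

\begin{lemma}\label{lem:complete}
  Every $\mathfrak g_d$ is complete. The machine $\mathfrak q$ is complete
  if the gates include the Hadamard and phase gates.
\end{lemma}

Let $Z={!}({!}I\multimap\bool)$. The points $\delta_g$ of $\den Z$
correspond to the normalized pairs $(r,s)$. A \emph{term with coins} is a
typed term with additional variables of type $Z$, each of them assigned
such a pair. Its denotation is obtained by supplying the corresponding
points. Note that $r$ and $s$ may be negative. We call a type or a
judgment \emph{admissible} if it is proper when $\kappa=1$, and strictly
proper when $\kappa=0$.

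\begin{lemma}[Definability]\label{lem:def}
  If the machine is complete and $A$ is admissible, every test in $\TT_A$
  is $\ttt^\sharp\circ\den T$ for some term with coins
  $x:A\vdash T:\bool$.
\end{lemma}

\subsection{Soundness, Full Abstraction and Decidability}\label{sec:main}

\begin{theorem}[Soundness and coherence]\label{th:sound}
  For every machine and at every type, all derivations of a judgment
  $\Gamma\vdash M:A$ have the same denotation. If $(Q_1,m_1)\to(Q_2,m_2)$,
  then $\den{\pi_1}=\den{\pi_2}$ for all derivations $\pi_i$ of
  ${}\vdash(Q_i,m_i):A$.
\end{theorem}
\begin{proof}
  Currying is injective, so in the first claim we may abstract the
  variables of $\Gamma$ and assume $M$ closed. The claim then follows
  from Lemmas~\ref{lem:cps}(2) and~\ref{lem:sep}. By
  Lemmas~\ref{lem:cps} and~\ref{lem:sep}, the constants $(p,Q_i,m_i)$
  have equal denotations. Applying $d$ and uncurrying gives the second
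  claim.
\end{proof}

We may therefore write $\den M$ for a term with a given judgment.

\begin{corollary}[Adequacy]\label{cor:adeq}
  For every program $M$, $\den M=\wt(M)$.
\end{corollary}
\begin{proof}
  The configuration $(\epsilon(\emptyset),M)$ denotes $\den M$, and any
  final configuration $(Q,v)$ denotes $\sum_\ell Q_\ell\,e_{v_\ell}$.
  Apply Lemma~\ref{lem:safe} and Theorem~\ref{th:sound}.
\end{proof}

\begin{theorem}[Full abstraction]\label{th:fa}
  Let $\mathfrak m$ be a machine and let $M,N$ have type $A$ in $\Gamma$.
  If $\den M=\den N$, then $M\approx_{\mathfrak m}N$. The converse holds if
  $\mathfrak m$ is complete and the judgment is admissible.
\end{theorem}
\begin{proof}
  The hole of a context $C$ is not a value, so the inductive definition
  of $\den{C[M]}$ uses $M$ only through $\den M$. The first claim follows
  by adequacy.

  Suppose $\den M\neq\den N$, and let $\vec y$ be the variables of
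  $\Gamma$. The vector $\xi=\den{\lambda\vec y.M}-\den{\lambda\vec y.N}$ is
  non-zero and its type is admissible. By Lemmas~\ref{lem:sep}
  and~\ref{lem:def}, there is a term $T$ with coin variables
  $z_1,\dots,z_n$ such that
  \[
    t(g_1,\dots,g_n)=\ttt^\sharp\bigl(\den T
    (\delta_{g_1}\otimes\dots\otimes\delta_{g_n}\otimes\xi)\bigr)
  \]
  is not identically zero. Here $\den Z={!}G$ where $G$ has a finite web.
  The whole web of $\den Z^{\otimes n}$ is thus finitary, functionals on
  it have finite support, and $t$ is a polynomial. Applying condition
  (iii) to one argument at a time, we find programs $B_1,\dots,B_n$ such
  that $t$ is non-zero at the points $\den{\lambda u.B_i}$ of $\den Z$.
  Take
  \[
    C=(\lambda z_1\dots\lambda z_n.\lambda x.T)\,
      (\lambda u.B_1)\cdots(\lambda u.B_n)\,(\lambda\vec y.[-]).
  \]
  This non-zero value of $t$ is
  $\ttt^\sharp(\den{C[M]}-\den{C[N]})$. By adequacy,
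  $\wt(C[M])\neq\wt(C[N])$.
\end{proof}

The spaces $\den A$ are in general infinite-dimensional, and there are
infinitely many tests. Nevertheless, we prove the following in
Appendix~\ref{app:dec}.

\begin{theorem}[Decidability]\label{th:dec}
  Given derivations of $\Gamma\vdash M:A$ and $\Gamma\vdash N:A$, at
  arbitrary types, one can decide whether $\den M=\den N$ for a machine
  whose entries are given algebraic numbers. One can also decide whether
  $\den M=\den N$ for all the machines $\mathfrak g_d$.
\end{theorem}

\begin{corollary}\label{cor:final}
  Let $M,N$ have type $A$ in $\Gamma$.
  \begin{enumerate}
  \item Suppose that the judgment is proper and that the gates include
    the Hadamard and phase gates. Then $M\approx_{\mathfrak q}N$ if and
    only if $\den M=\den N$ in the model of $\mathfrak q$. This is
    decidable when the gates have given algebraic entries.
  \item Suppose that the judgment is strictly proper. For any gate set,
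    $M\approx_{\mathrm{diag}}N$ if and only if $\den M=\den N$ in the
    model of every $\mathfrak g_d$. This is decidable.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Combine Lemma~\ref{lem:complete} with Theorems~\ref{th:fa}
  and~\ref{th:dec}. For the second item, Lemma~\ref{lem:diag} shows that
  $\approx_{\mathrm{diag}}$ is the intersection of the relations
  $\approx_{\mathfrak g_d}$.
\end{proof}

\section{Conclusion}

In this paper, we have characterized program equivalence in
Proto-Quipper-L by a concrete semantics and shown it to be decidable,
both for the probabilities of results and for the generated diagrams.
The semantics is a new one, and we make no claim about full abstraction
for the model of~\cite{lpvx}.

Our results fall short of full abstraction at all types. The type
${!}\qubit$ has no closed value, so no run supplies an argument to
$\lambda x.\ttt$ or $\lambda x.\fff$ at type ${!}\qubit\multimap\bool$;
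our model distinguishes these terms nonetheless. For diagrams, a context
must call the two components of a value of type
${!}((I\multimap I)\otimes(I\multimap I))$ equally often, a constraint
that our model does not record. At such types, equality of denotations
remains a decidable sufficient condition for equivalence, and we leave
the exact characterization open. We also give no complexity bound for
the decision procedure.

\appendix

\section{Operational semantics}\label{app:cps}

\subsection{The translation}

We adapt the call-by-value translation of Plotkin~\cite{plotkin}. The
target is the lambda calculus with pairs and projections, typed in Curry
style over base types $R$, $1$, $D$ and $J$. These are interpreted as
$\R$, a singleton, the set $D$ of the machine, and a finite non-empty set
of indices. Function types are interpreted as full function sets. The
constants, each with a fixed type, are the following.
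\begin{itemize}
\item The ring operations on $R$, and the constants $*:1$ and $\bullet:D$.
\item \emph{Tables} $c$, which take arguments of types $D$ or $J$ and
  return a result in $R$. The matrices of the machine are tables.
\item \emph{Guarded sums} $\sum_{\vec\jmath}c(\vec\imath,\vec\jmath)\cdot t$.
  Formally, this is a constant associated with $c$, applied to
  $\vec\imath$ and to $\lambda\vec\jmath.t$.
\item Symbols $h:J^n\to R\to R$.
\end{itemize}
Abstraction over a pattern is encoded with projections.

Two $\beta$-equal terms with the same typing have the same
interpretation, whichever derivations are used. Indeed, normalization
preserves the interpretation, the two normal forms coincide by
confluence, and a normal term has at most one derivation of a given
judgment.

Reduced types are translated by $|I|=1$, $|\bool|=R\to R\to R$,
$|\qubit|=D$, $|A\otimes B|=|A|\times|B|$, $|{!}A|=|A|$ and
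$|A\multimap B|=|A|\to(|B|\to R)\to R$. On values and on all channel
constants we define
\begin{gather*}
  x\vv=x,\qquad *\vv=*,\qquad \ttt\vv=\lambda r\lambda s.r,\qquad
  \fff\vv=\lambda r\lambda s.s,\qquad
  \langle V_1,V_2\rangle\vv=\langle V_1\vv,V_2\vv\rangle,\\
  (\lambda x.M)\vv=\lambda x.M^*,\qquad
  (p,Q,m)\vv=\lambda p\lambda k.\,Q\{m,k\},\qquad(\unbox\,V)\vv=V\vv,\\
  \unbox\vv=\lambda f\lambda k.\,k\,f,\qquad
  \bx_P\vv=\lambda f\lambda k.\,k\,(\lambda p\lambda k'.\,f\,p\,k'),
\end{gather*}
where in the last clause $p$ has shape $P$. We set
$M^*=\lambda k.\,k\,M\vv$ for variables, constants, abstractions and
channel constants, and
\begin{align*}
  (MN)^*&=\lambda k.\,M^*(\lambda f.\,N^*(\lambda a.\,f\,a\,k)),\\
  \langle M,N\rangle^*&=\lambda k.\,M^*(\lambda a.\,N^*(\lambda b.\,k\langle a,b\rangle)),\\
  (\lett{x,y}{M}{N})^*&=\lambda k.\,M^*(\lambda\langle x,y\rangle.\,N^*k),\\
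  (\ite{M}{N_1}{N_2})^*&=\lambda k.\,M^*(\lambda b.\,b\,(N_1^*k)\,(N_2^*k)).
\end{align*}
Channels are translated as follows, with fresh primed variables:
\begin{align*}
  \epsilon(W)\{M,k\}&=M^*k,\\
  (U(\vec w)\,Q)\{m,k\}&=\textstyle\sum_{\vec w'}\mathsf U(\vec w,\vec w')
     \cdot Q\{m,k\}[\vec w'/\vec w],\\
  (\mathrm{init}\ b\ w\ Q)\{m,k\}&=\textstyle\sum_w\mathsf i_b(w)\cdot Q\{m,k\},\\
  (\mathrm{free}\ w\ Q)\{m,k\}&=\mathsf f(w)\cdot Q\{m,k\},\\
  (\mathrm{meas}\ w\ Q_{\ttt}\,Q_{\fff})\{[m_{\ttt},m_{\fff}],k\}
    &=\textstyle\sum_{b\in\{\ttt,\fff\}}\sum_{w'}\mathsf m_b(w,w')
     \cdot Q_b\{m_b,k\}[w'/w].
\end{align*}
A derivation of $\Gamma\vdash M:A$ induces one of
$|\Gamma|\vdash M^*:(|A|\to R)\to R$. By structural induction, $V^*$
$\beta$-reduces to $\lambda k.\,k\,V\vv$, and
$(M[V/x])^*=_\beta M^*[V\vv/x]$.

\subsection{Proof of Lemma~\ref{lem:cps}(1)}

We show $Q\{m,k\}=_\beta Q'\{m',k\}$ by induction on the reduction step.
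The first three basic rules follow from the two facts just stated. For
box, both sides are $\beta$-equal to
$k\,(\lambda p\lambda k'.\,V\vv p\,k')$. For unbox, the left side reduces
to $(\lambda p\lambda k.\,Q\{v,k\})\,V\vv k$, and so to
$(\sigma Q)\{\sigma v,k\}$. Reductions inside a constant or below an
instruction follow by congruence.

For each frame $F$ there is a term $K$ such that
$F[N]^*k=_\beta N^*K$ for all $N$. For example,
$K=\lambda a.\,V\vv a\,k$ for $F=V[-]$. Its free variables are $k$ and
those of $F$, so none of them is a wire of $Q$. Hence
\[
  F[M]^*k=_\beta M^*K=_\beta Q\{m,K\}=_\beta Q\{F[m],k\},
\]
and idle wires do not affect the translation.\qed

\section{Categorical semantics}

\subsection{Proof of Lemma~\ref{lem:sep}}

Call a set of functionals on $X$ \emph{separating} if they vanish
simultaneously only at $0$. Call a set of vectors of $X$ separating if it
is so as a set of functionals on $X^\perp$. We use the following fact.

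\medskip\noindent
(S)\quad\emph{Tensor products of separating sets of functionals, or of
vectors, are separating on $X_1\otimes\dots\otimes X_n$.}
\medskip

Indeed, a non-zero vector of the tensor is non-zero on some product of
coordinate functionals. Fixing all the factors but the $i$th gives a
non-zero vector of $X_i$, so that factor can be replaced by a member of
the $i$th set. We do this for each $i$ in turn. The other case is dual.

We proceed by induction on the reduced type. Base types are clear, and
tensors follow from (S). Let now $G=\den A\multimap\den B^\circ$, and let
$W$ be as in Definition~\ref{def:tests}.

\subparagraph*{Type $A\multimap B$}
If $f\neq0$ in $G^+$, then $\ev(f\otimes-)$ is a non-zero matrix. One of
its rows is non-zero on some $x\in\EE_A$, and then some $\psi\in\TT_B$ is
non-zero on $\ev(f\otimes x)$. So the tests are separating.

The set $\{y^\circ\mid y\in\EE_B\}$ is separating in $\den B^\circ$: if
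$\chi$ vanishes on it, then $\chi\circ(-)^\circ$ vanishes on $\EE_B$ and
is zero. A functional on $G$ is a vector of
$\den A\otimes(\den B^\circ)^\perp$, so by (S) the space $W$ is separating
in $G$. A functional on $G^+$ has the form
$\hat g\mapsto\kappa a+\chi(g)$ on normalized vectors. If it vanishes for
all $g\in W$, then $\kappa a=0$ by taking $g=0$, and then $\chi=0$. So the
elements are separating.

\subparagraph*{Type ${!}(A\multimap B)$}
Let $f$ be a functional on ${!}G$ with $f(\delta_g)=0$ for all $g\in W$.
Let $f_n$ be the symmetric functional on $G^{\otimes n}$ whose entry at
$(a_1,\dots,a_n)$ is $f_\mu$ divided by the number of orderings of
$\mu=[a_1,\dots,a_n]$. It is a functional because the multisets over a
finitary set form a finitary set. For $g\in W$, the finite sum
$f(\delta_{tg})=\sum_nt^nf_n(g^{\otimes n})$ vanishes for all real $t$,
so $f_n(g^{\otimes n})=0$. As $W$ is a vector space, polarization gives
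$f_n(g_1\otimes\dots\otimes g_n)=0$ for all $g_i\in W$. By (S), $f_n=0$
for all $n$, and $f=0$.

Let $z$ be a vector of ${!}G$ on which all tests vanish. Let $z_n$ be the
symmetric vector of $G^{\otimes n}$ with entries $z_{[a_1,\dots,a_n]}$.
Write each $\varphi\in\TT_{A\multimap B}$ as
$\varphi(\hat g)=\kappa a+\chi(g)$. The functionals $\chi$ so obtained
form a vector space, which is separating on $G$ by the previous case.
The test given by $h(t)=(t-\kappa a)^n$ sends $z$ to
$\chi^{\otimes n}(z_n)$, which is therefore $0$. By polarization and (S),
$z_n=0$ for all $n$, and $z=0$.\qed

\subsection{A logical relation}

We relate the set interpretation of the translation to $\CC$, using
$\top\top$-lifting~\cite{ls}. For a reduced type $A$, we define a relation
$a\vrel x$ between $a\in|A|$ and vectors $x$ of $\den A$. It induces two
others:
\begin{align*}
  k\krel\varphi&\quad\text{if}\quad k\,a=\varphi(x)\text{ whenever }a\vrel x,\\
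  t\crel y&\quad\text{if}\quad t\,k=\varphi(y)\text{ whenever }k\krel\varphi .
\end{align*}
Here $\varphi$ ranges over all functionals. The related pairs are:
\begin{itemize}
\item $s\vrel e_s$ at base types, with $\ttt\vv$ and $\fff\vv$ standing for
  the booleans;
\item $\langle a,b\rangle\vrel x\otimes y$ when $a\vrel x$ and $b\vrel y$;
\item $f\vrel\hat g$ at $A\multimap B$, and $f\vrel\delta_g$ at
  ${!}(A\multimap B)$, when $f\,a\crel\ev(\hat g\otimes x)$ for all
  $a\vrel x$.
\end{itemize}
The following properties hold.
\begin{description}
\item[(R1)] If $a\vrel x$, then $x$ is normalized and
  $\lambda k.k\,a\crel x$. At a type ${!}A$, moreover, $x$ is a point and
  $a\vrel d_A(x)$ at type $A$.
\item[(R2)] The relation $\crel$ is closed under linear combinations. If
  $\Phi$ is a morphism of $\Fin$, if $t\crel x$, and if $u\,a\crel\Phi(z)$
  whenever $a\vrel z$, then $\lambda k.\,t(\lambda a.\,u\,a\,k)\crel\Phi(x)$.
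\item[(R3)] If $\lambda k.k\,f\crel\hat g$ at a function type, then
  $f\vrel\hat g$.
\end{description}
Property (R1) is an induction on types. For (R2), $k\krel\varphi$ implies
$(\lambda a.\,u\,a\,k)\krel\varphi\circ\Phi$. For (R3), $a\vrel x$ and
$k\krel\varphi$ imply
$(\lambda f'.f'a\,k)\krel\varphi\circ\ev(-\otimes x)$.

\begin{lemma}\label{lem:fund}
  Let $\pi$ derive $\Gamma\vdash M:A$. Assign to the variables of $\Gamma$
  values $a_i\vrel x_i$, and let $x=\bigotimes_ix_i$. Under this
  assignment, (a)~$M^*\crel\den\pi(x)$, and (b)~if $M$ is a value and
  $\Gamma={!}\Delta$, then $M\vv\vrel\den\pi^!(x)$ at type ${!}A$.
\end{lemma}
\begin{proof}
  By induction on $\pi$. The vectors assigned to ${!}\Delta$ are points,
  so contraction copies them and weakening erases them.

  We first prove (a). Variables, $*$ and booleans are immediate. Both
  $\bx_P\vv$ and $\unbox\vv$ are interpreted as
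  $\lambda f\lambda k.\,k\,f$, which is related to the curried identity.
  For an abstraction, the induction hypothesis on the body says that
  $M\vv\vrel\den\pi(x)$. For an application, let $y_1$ and $y_2$ be the
  vectors of the two premises. By (R2), $f\vrel\hat g$ implies
  $\lambda k.\,N^*(\lambda a.f\,a\,k)\crel\ev(\hat g\otimes y_2)$, where $N$
  is the argument. A second use of (R2), with $\Phi=\ev(-\otimes y_2)$ and
  the vector $y_1$, concludes. Pairs are treated in the same way. Let and
  the conditional need one use of (R2), with $\Phi$ given by the remaining
  premises. Rule (d) follows from (R1) and (R2), and rule (p) from part
  (b) for its premise.

  For a channel constant, assign $\vec s\in D^n$ to the input wires.
  Unfolding the translation, $Q\{m,k\}$ is the sum, over the leaves $\ell$
  and the assignments $\vec s\,'$ of $W_\ell$, of the entry of $Q_\ell$ at
  $(\vec s,\vec s\,')$ times $m_\ell^*k$. By the induction hypothesis and
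  linearity, $\lambda k.\,Q\{m,k\}$ is related to the denotation of the
  configuration at $x\otimes e_{\vec s}$. At a pattern type, the vectors
  in the relation are exactly the $e_{\vec s}$. Hence
  $(p,Q,m)\vv\vrel\den\pi(x)$, which gives both (a) and (b).

  It remains to prove (b) in the other cases. It is immediate for
  variables, $*$ and booleans, and is inherited from the premises for
  (d), (p) and pairs. Otherwise $A$ is a function type and
  $\den\pi(x)=\hat g$ for some $g$. Part (a) and (R3) give
  $M\vv\vrel\hat g$, and $\den\pi^!(x)=\delta_g$ because $x$ is a point.
\end{proof}

\subsection{Generic tests}

We now describe all the tests of a type by a single term. When
$\kappa=1$, define $o_A\in|A|$ to be $\bullet$ at base types,
$\langle o_A,o_B\rangle$ at $A\otimes B$, and
$\lambda a\lambda k.\,k\,o_B$ at $A\multimap B$ and ${!}(A\multimap B)$. By
induction, $o_A\vrel e_\bullet$. When $\kappa=0$, the summands with a
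factor $\kappa$ below are omitted.

For a reduced type $A$ and a list $\vec\imath$ of variables of type $J$, we
define terms $\gel_A(\vec\imath):(|A|\to R)\to R$ and
$\gtest_A(\vec\imath):|A|\to R$. Each occurrence of $c$ or $h$ in the
unfolded definition is a fresh symbol. Below, $S$ is a base type and $N$
stands for $A\multimap B$. For $S=I$ and $S=\bool$, the sum and the case
distinction on $s$ are written out, with one table for each $s$.
\begin{align*}
  \gel_S(\vec\imath)&=\lambda k.\ \kappa\,k\,o_S+\textstyle\sum_s
    c(\vec\imath,s)\cdot(k\,s-\kappa\,k\,o_S)\\
  \gtest_S(\vec\imath)&=\lambda s.\ c(\vec\imath,s)\\
  \gel_{A\otimes B}(\vec\imath)&=\lambda k.\ \gel_A(\vec\imath)
    (\lambda a.\,\gel_B(\vec\imath)(\lambda b.\,k\langle a,b\rangle))\\
  \gtest_{A\otimes B}(\vec\imath)&=\lambda\langle a,b\rangle.\
    \gtest_A(\vec\imath)\,a\cdot\gtest_B(\vec\imath)\,b\\
  \gval_N(\vec\imath)&=\lambda a\lambda k.\ \kappa\,k\,o_B+\textstyle\sum_j
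    c(\vec\imath,j)\cdot\gtest_A(\vec\imath,j)\,a\cdot
    (\gel_B(\vec\imath,j)\,k-\kappa\,k\,o_B)\\
  \gel_N(\vec\imath)=\gel_{{!}N}(\vec\imath)&=\lambda k.\ k\,\gval_N(\vec\imath)\\
  \gtest_N(\vec\imath)&=\lambda f.\ \textstyle\sum_jc(\vec\imath,j)\cdot
    \gel_A(\vec\imath,j)(\lambda a.\,f\,a\,\gtest_B(\vec\imath,j))\\
  \gtest_{{!}N}(\vec\imath)&=\lambda f.\ h(\vec\imath,\gtest_N(\vec\imath)\,f)
\end{align*}
An \emph{instance} is a choice of the set $J$, of real values for the
fresh tables, and of a polynomial $h(\vec\imath,-)$ for each symbol $h$ and
each tuple of indices.

\begin{lemma}\label{lem:gen}
  In every instance and for all indices $\vec\imath$, there are
  $x\in\EE_A$ and $\varphi\in\TT_A$ with $\gel_A(\vec\imath)\crel x$ and
  $\gtest_A(\vec\imath)\krel\varphi$. Conversely, each element and each test
  is obtained in this way, for any large enough $J$ and any $\vec\imath$.
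\end{lemma}
\begin{proof}
  By induction on $A$. At a base type, the vector is
  $\kappa e_\bullet+\sum_sc(\vec\imath,s)(e_s-\kappa e_\bullet)$, which ranges
  over all normalized vectors; tests are clear. Tensors follow from (R2).

  For $N=A\multimap B$, write $c_j$ for $c(\vec\imath,j)$. Let
  $\varphi_j\in\TT_A$ and $y_j\in\EE_B$ correspond to the subterms of
  $\gval_N$ at $(\vec\imath,j)$. If $a\vrel x$, then
  \[
    \gval_N(\vec\imath)\,a\ \crel\ \kappa e_\bullet+\textstyle\sum_j
    c_j\,\varphi_j(x)\,(y_j-\kappa e_\bullet).
  \]
  The right side is a normalized vector $y$ with
  $y^\circ=\sum_jc_j\varphi_j(x)y_j^\circ$. So $\gval_N(\vec\imath)$ is related
  to $\hat g$ and to $\delta_g$, where
  $g=\sum_jc_j\varphi_j(-)y_j^\circ\in W$. Next, let $x_j\in\EE_A$ and
  $\psi_j\in\TT_B$ correspond to the subterms of $\gtest_N$. If
  $f\vrel\hat g$, then
  $(\lambda a.f\,a\,\gtest_B(\vec\imath,j))\krel\psi_j\circ\ev(\hat g\otimes-)$.
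  Therefore
  $\gtest_N(\vec\imath)\,f=\sum_jc_j\psi_j(\ev(\hat g\otimes x_j))$, as
  required. The case of $\gtest_{{!}N}$ follows.

  For the converse, the terms at $\vec\imath$ read only the entries of $c$
  and $h$ whose indices begin with $\vec\imath$, and distinct occurrences
  use distinct symbols. The choices for different summands are thus
  independent. We take $J$ large enough for all of them and set $c_j=0$
  for the unused $j$.
\end{proof}

Write $\gtest_A$ for the term with $\vec\imath$ empty. If $\pi$ derives
${}\vdash M:A$ and an instance gives the test $\varphi$, then
Lemma~\ref{lem:fund} yields
\begin{equation}\label{eq:key}
  M^*\,\gtest_A=\varphi(\den\pi).
\end{equation}
The left side depends only on the $\beta$-class of $M^*$, and every test
comes from an instance. This proves Lemma~\ref{lem:cps}(2).

\subsection{Proof of Lemma~\ref{lem:def}}

All terms in this proof are terms with coins. If $z$ is assigned $(r,s)$,
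then $\ite{z\,{*}}{M}{N}$ denotes $r\den M+s\den N$. The denotations of
the terms with a given context and type are therefore closed under
\emph{mixing}, that is, under affine combinations if $\kappa=1$ and linear
combinations if $\kappa=0$.

Let $\DD_A$ be the set of functionals $\ttt^\sharp\circ\den T$ with
$x:A\vdash T:\bool$. If it is non-empty, it contains $0$, given by
$\ite T\fff\fff$, and so it is a vector space. When $\kappa=1$ it then also
contains $\tau$, given by $\ite T\ttt\ttt$. The term
\[
  \ite{T}{T'}{(\ite{T'}{\fff}{\fff})}
\]
respects linearity and multiplies the $\ttt$-coordinates of $T$ and $T'$.
Using let, we get $\varphi\otimes\psi\in\DD_{A\otimes B}$ for
$\varphi\in\DD_A$ and $\psi\in\DD_B$. Sharing $x$, we see that
$\DD_{{!}B}$ is an algebra, whose unit is the weakening $\mathsf w$, given
by $\ttt$. It contains $\varphi\circ d_B$ for each $\varphi\in\DD_B$. Let
$\Alg_B\subseteq\DD_{{!}B}$ be the unital subalgebra generated by these.

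We prove the following for admissible $A$, by induction on size, counting
$\QC(P,B)$ as larger than $P\multimap B$.
\begin{enumerate}
\item Every element of $\EE_A$ is denoted by a term whose only free
  variables are coins. If $A$ is a function type, the term is an
  abstraction.
\item $\TT_A\subseteq\DD_A$, and if $A={!}B$, then $\TT_A\subseteq\Alg_B$.
\end{enumerate}

\subparagraph*{Base types and tensors}
For $I$ we use $*$ and the test $\unbox\,(*,\epsilon(\emptyset),\ttt)\,x$.
For $\bool$ we use the two constants, $x$ and its negation. For $\qubit$
we use conditions (i) and (ii) of completeness; note that normalized
vectors that span a space generate all normalized vectors by mixing.
Tensors are handled by pairs and by the closure property above.

\subparagraph*{Functions and channels}
There is a term $O:B$ denoting $\kappa e_\bullet$. If $\kappa=1$, this is
because $e_\bullet\in\EE_B$, as one sees by taking $g=0$ in
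Definition~\ref{def:tests}. If $\kappa=0$, we mix any term with the pair
$(0,0)$. Let $T$ define $\varphi\in\TT_A$ and let $Y$ denote $y\in\EE_B$.
Then $\lambda x.\,\ite TYO$ denotes $\hat g$ with $g=\varphi(-)y^\circ$, and
$Y=O$ gives $g=0$. Mixing the bodies yields all of $W$. If $X$ denotes
$x\in\EE_A$ and $T'$ defines $\psi\in\TT_B$ in the variable $y$, then
$(\lambda y.T')(f\,X)$ defines $f\mapsto\psi(\ev(f\otimes x))$. For
$\QC(P,B)$, we promote the abstraction, apply $\bx_P$ and use (d); tests
are precomposed with $\unbox$.

\subparagraph*{Types ${!}B$ with $B$ not a tensor}
The case $B=\qubit$ is excluded. For $B=I$ or $\bool$, we mix promoted
constants, and $d_B$ is the identity. For a function or channel type, we
promote the abstraction and, for a channel, apply $\bx_P$. The tests
$h(\varphi\circ d)$ belong to $\Alg_B$ by definition. For $B={!}C$,
elements are obtained by applying $\lambda x.x$ with $x$ promoted, and
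$d_B$ is the identity.

\subparagraph*{Types ${!}B$ with $B=B_1\otimes B_2$}
The types ${!}B_i$ are admissible and smaller. Elements are obtained by
applying $\lambda a\lambda b.\langle a,b\rangle$ to terms of types
${!}B_1$ and ${!}B_2$, with the pair promoted.

For tests, we first find $\varepsilon_i\in\DD_{B_i}$ with
$\varepsilon_i\circ d_{B_i}=\mathsf w$. If $\kappa=1$, we take $\tau$. If
$\kappa=0$, each factor of $B_i$ is $I$, $\bool$ or some ${!}C$. Then
$d_{B_i}$ is the identity, and weakening is definable on each factor,
hence on $B_i$. Now, for $\varphi\in\DD_{B_1}$,
\[
  (\varphi\circ d_{B_1})\otimes\mathsf w
  =(\varphi\otimes\varepsilon_2)\circ d_B\ \in\ \Alg_B .
\]
The map $\chi\mapsto\chi\otimes\mathsf w$ is a morphism of algebras, so
$\chi_1\otimes\mathsf w\in\Alg_B$ for all $\chi_1\in\Alg_{B_1}$.
Symmetrically, $\mathsf w\otimes\chi_2\in\Alg_B$ for all
$\chi_2\in\Alg_{B_2}$. Their product is $\chi_1\otimes\chi_2$, and by
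induction every test at ${!}B$ has this form.\qed

\subsection{Proof of Lemma~\ref{lem:complete}}

Any sequence of instructions is expressed by unboxing a channel constant.
In $\mathfrak q$, the Hadamard and phase gates prepare the four states of
$D$. They also give measurements in the three Pauli bases, whose
projectors span the Hermitian matrices. A conjunction of $n$ fair coins
denotes $(2^{-n},1-2^{-n})$, which gives infinitely many points of the
line $r+s=1$.

In $\mathfrak g_d$, measuring a wire and returning it in both branches
denotes $L=\mathsf m_{\ttt}+\mathsf m_{\fff}$. For $0\leq n<d$, the vectors
$L^n\mathsf i_{\ttt}$ and the functionals $\mathsf fL^n$ are definable. The
determinant of each family is a rational polynomial in the entries. It is
non-zero, as one sees by specializing $L$ to a cyclic shift, so both
families are bases. For (iii), let $a=\mathsf f\,\mathsf i_{\ttt}$ and
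$r_b=\mathsf f\,\mathsf m_b\,\mathsf i_{\ttt}$; these numbers are
transcendental. Allocate, measure and free a qubit. On outcome $b$,
allocate and free $n_b$ more qubits and return $b$. This program denotes
$(r_{\ttt}a^{n_{\ttt}},r_{\fff}a^{n_{\fff}})$. These pairs form a product of
two infinite sets, on which no non-zero polynomial vanishes.\qed

\section{Decision procedure}\label{app:dec}

We prove Theorem~\ref{th:dec}. By currying, we may assume that $M$ and $N$
are closed. By Lemmas~\ref{lem:sep} and~\ref{lem:gen} and
Eq.~\eqref{eq:key}, $\den M=\den N$ if and only if the closed term
\[
  M^*\,\gtest_A-N^*\,\gtest_A\ :\ R
\]
vanishes in every instance.

\subsection{Expressions}

We compute the $\beta$-normal form of this term and $\eta$-expand the
bodies of its sums. In a context of variables of types $J$ and $D$, a
normal term of type $J$ or $D$ is a variable or $\bullet$, and a normal
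term of type $R$ is headed by a constant.

For a machine with algebraic entries, we expand the sums over $D$ and
replace the entries of the machine by their values. Each $c(-,s)$ becomes
a separate table. Only indices of sort $J$ remain. For the generic
machines, $\kappa=0$, so $\bullet$ does not occur and the term does not
depend on $d$. We then keep $D$ as a second sort of indices and the
matrices as tables. In both cases we obtain a closed \emph{expression} of
the grammar
\[
  E\ ::=\ r\mid c(\vec\imath)\mid E+E\mid E\cdot E\mid h(\vec\imath,E)\mid
  \textstyle\sum_{\vec\jmath}c(\vec\imath,\vec\jmath)\cdot E ,
\]
with $r$ in the field $K$ of real algebraic numbers ($K=\mathbb Q$ in the
generic case). Every bound index occurs in the table that guards its sum.

For a finite sorted set $L$ of indices, let $\mathbb F_L$ be the
polynomial ring over $K$ in indeterminates $c(\vec a)$ and $h(\vec a,t)$,
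where $\vec a$ is a tuple from $L$ and $t\in\mathbb F_L$. It is constructed
as a union over the nesting depth of $h$. It is countable and has
decidable equality. Given an assignment $\alpha$ of its free indices in
$L$, an expression $E$ expands to a computable element
$[E]_{L,\alpha}\in\mathbb F_L$.

\begin{lemma}\label{lem:formal}
  A closed expression $E$ vanishes in all instances over $L$ if and only
  if $[E]_L=0$. In the generic case, the matrices are here given their
  values in $\mathfrak g_d$, where $d$ is the size of the sort $D$ of $L$.
\end{lemma}
\begin{proof}
  An instance defines a homomorphism $\mathbb F_L\to\R$ that sends $[E]_L$
  to the value of $E$, which gives one direction. For the other, send the
  indeterminates to reals that are algebraically independent over $K$. In
  the generic case we can do so extending the entries of $\mathfrak g_d$.
  This defines an injective homomorphism $\theta:\mathbb F_L\to\R$. Only
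  finitely many indeterminates $h(\vec a,t)$ arise in expanding the
  subexpressions of $E$. By injectivity and Lagrange interpolation, there
  are polynomials $h(\vec a,-)$ that send $\theta(t)$ to
  $\theta(h(\vec a,t))$ for all of them. In the resulting instance, the
  value of $E$ is $\theta([E]_L)$.
\end{proof}

\subsection{Bounding the number of indices}

For $L'\subseteq L$, define a homomorphism
$\rho_{L'}:\mathbb F_L\to\mathbb F_{L'}$. If $\vec a$ lies in $L'$, it fixes
$c(\vec a)$ and sends $h(\vec a,t)$ to $h(\vec a,\rho_{L'}t)$. It sends the
other indeterminates to $0$. Since sums are guarded, a summand whose bound
indices leave $L'$ is sent to $0$. Hence, when $\alpha$ takes values in
$L'$,
\begin{equation}\label{eq:res}
  \rho_{L'}[E]_{L,\alpha}=[E]_{L',\alpha}.
\end{equation}
In particular, an expression that is non-zero over $L'$ is non-zero over
every larger set.

\begin{lemma}\label{lem:bound}
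  From $E$ one can compute an integer $b(E)\geq1$ with the following
  property. If $[E]_{L,\alpha}\neq0$, then $[E]_{L',\alpha}\neq0$ for some
  $L'\subseteq L$ that contains the image of $\alpha$ and has at most
  $b(E)$ elements.
\end{lemma}
\begin{proof}
  By induction on the nesting depth of $h$. Distributing products over
  sums, we write
  \[
    E=\sum_\nu r_\nu\sum_{\vec\jmath_\nu}C_\nu\cdot
      \prod_{l=1}^{n_\nu}h_{\nu l}(\vec\imath_{\nu l},E_{\nu l}).
  \]
  Here $C_\nu$ is a product of tables in which every variable of
  $\vec\jmath_\nu$ occurs, and the $E_{\nu l}$ have smaller depth. Thus
  $[E]_{L,\alpha}$ is a sum of monomials with coefficients, one for each
  $\nu$ and each assignment $\beta$ of $\vec\jmath_\nu$.

  Choose a monomial $CH$ with non-zero coefficient in $[E]_{L,\alpha}$,
  where $C$ collects the indeterminates $c(\vec a)$ and $H$ the others. Let
  $L_0$ consist of the image of $\alpha$ and the indices occurring in $C$.
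  Its size is at most $s$, the number of free variables of $E$ plus the
  largest number of index positions in a $C_\nu$. If the summand
  $(\nu,\beta)$ has table part $C$, then $\beta$ takes values in $L_0$.

  Consider the arguments $[E_{\nu l}]_{L,\alpha\beta}$ with $\beta$ taking
  values in $L_0$. There are at most
  $q=\sum_\nu n_\nu s^{|\vec\jmath_\nu|}$ of them. For each pair of distinct
  arguments, apply the induction hypothesis to $E_{\nu l}-E_{\nu'l'}$, with
  the two lists $\vec\jmath_\nu$ and $\vec\jmath_{\nu'}$ renamed apart. Let
  $b'$ be the largest bound for all the expressions of this form, or $0$
  if there are none. Let $L'$ be the union of $L_0$ and of the sets
  obtained, so that $|L'|\leq s+q^2b'$. We set $b(E)=1+s+q^2b'$.

  By \eqref{eq:res}, $\rho_{L'}$ is injective on the arguments considered.
  It therefore sends distinct monomials with table part $C$ that occur
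  among the summands to distinct monomials with table part $C$. Every
  other summand is sent to $0$ or keeps a table part different from $C$.
  So the coefficient of $\rho_{L'}(CH)$ in $[E]_{L',\alpha}$ is that of $CH$
  in $[E]_{L,\alpha}$, which is non-zero.
\end{proof}

The algorithm computes the closed expression $E$ and the bound $b(E)$,
takes a set $L$ with $b(E)$ indices of each sort, and checks whether
$[E]_L=0$. By Lemma~\ref{lem:bound}, Eq.~\eqref{eq:res} and invariance
under renaming of indices, this holds if and only if $E$ expands to zero
over every finite set. By Lemma~\ref{lem:formal}, this means that $E$
vanishes in every instance, and in the generic case for every $d$. This
proves Theorem~\ref{th:dec}.\qed

\end{document}
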